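# A short derivation of the two-point function of large toroidal maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Guitter's formula for the distance-dependent two-point scaling function of bipartite quadrangulations of genus one. This function is a triple integral of five propagators, originally evaluated sector by sector. We show that it solves a linear differential equation whose source comes from a single integral, and that this equation determines it by a calculation that can be followed by hand. The passage to the scaling limit is proved along the way.

## 1. Introduction

A map is a graph embedded in a closed oriented surface so that its faces are disks. Large random maps are discrete models of fluctuating surfaces, and the first quantity describing their geometry is the two-point function, which records the distance between two marked points. On the sphere, its scaling form was found by Ambjørn and Watabiki [1]. An exact discrete expression was later obtained by Bouttier, Di Francesco and Guitter [2].

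In positive genus, distances are accessible through the Marcus–Schaeffer bijection [3], which turns a pointed bipartite quadrangulation into a labeled map with one face. It was used by Chapuy [4] to prove that the rescaled profile of distances converges, and by Bettinelli [5] to study the limiting metric spaces. These results do not give the two-point function in closed form.

For the torus, a closed form was obtained by Guitter [6], as the main result of that paper. He expressed the scaling function $\mathcal F^{(1)}$ as a triple integral of five propagators. Each propagator depends on which of its two arguments is smaller, so the integral splits into twelve sectors, or six after using a symmetry. The evaluation of these nested integrals is described in [6] as cumbersome and is not displayed. We know of no other derivation. Guitter also asked whether $\mathcal F^{(1)}$ obeys a simple differential equation.

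The aim of this paper is to prove his formula, eqs. (5.1)–(5.2) below, without evaluating the triple integral. Three differentiations of the two-loop part of the diagram reduce it to the integral of the cube of one propagator. The resulting differential equation then has to be checked only on the terms which contain the distance outside a hyperbolic function, because all other terms are controlled by boundedness. No sector decomposition is needed.

The reduction to the triple integral follows the route of [3,6], to which we add the estimates that justify the limit. The new part is Sections 4 and 5. It uses two classical devices. One is the construction of a Green function from a translation mode, which appears at the continuous level in [6]. The other is the third-order equation for products of solutions of a second-order equation [7,8]. The proof of the formula relies on two published results, the planar solution of [2] and the bijection of [3], and on no result of [6]. The laws for non-contractible loops, also obtained in [6], are not discussed here.

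Section 2 gives the propagator and its scaling limit. Section 3 reduces the two-point function to one diagram. Section 4 derives the differential equation, and Section 5 solves it and deduces the law of the distance at fixed size. Section 6 contains some closing remarks.

## 2. Basic tools: the propagator and its scaling limit

A map is *almost well-labeled* if its vertices carry positive integers which differ by at most $1$ along each edge. It is *well-labeled* if, in addition, the label $1$ occurs. Each edge receives the weight
$$g=\tfrac1{12}(1-\epsilon^2),\qquad 0<\epsilon<1 .$$
Let $R_\ell$ count planted almost well-labeled plane trees with root label $\ell$. Decomposition at the root gives
$$\frac1{R_\ell}=1-g(R_{\ell-1}+R_\ell+R_{\ell+1})\quad(\ell\ge1),\qquad R_0=0 .\tag{2.1}$$
The solution is given in [2, Sect. 4.1]. After shifting the index by one and setting $x=e^{-2\eta}$ there, it reads
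$$R_\ell=R\left(1-\frac{\sinh\eta\,\sinh2\eta}{\sinh((\ell+1)\eta)\,\sinh((\ell+2)\eta)}\right),\qquad R=\frac2{1+\epsilon},\qquad 1+2\cosh2\eta=\frac1{gR^2}.\tag{2.2}$$
Here $\eta>0$, and $\eta\sim\sqrt{3\epsilon/2}$ as $\epsilon\to0$.

A *chain* is a non-empty labeled path with a planted tree attached to each half-edge. Chains with end labels $i,j\ge1$ are counted by the *propagator* $K_{ij}$, where
$$K=A+A^2+\cdots,\qquad A_{ij}=gR_iR_j\,\mathbf 1_{|i-j|\le1}.$$
The rows of $A$ have sums at most $3gR^2<1$. Hence the $j$-th column of $1+K$ is the unique bounded solution $X$ of $((1-A)X)_i=\delta_{ij}$. Replacing every $R_i$ by $R$ and allowing all integer labels gives the bound
$$0\le K_{ij}\le\frac{e^{-2\eta|i-j|}}{2gR^2\sinh2\eta}.\tag{2.3}$$
Indeed, the right-hand side is the bounded solution of the corresponding equation on $\mathbb Z$.

With (2.2) inserted, (2.1) is a rational identity in $e^{\eta\ell}$, so it holds for real $\ell$ too. The derivative $\dot R_\ell=\partial_\ell R_\ell$ is positive and decreasing for $\ell\ge0$, and it satisfies
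$$\dot R_i/R_i^2=g(\dot R_{i-1}+\dot R_i+\dot R_{i+1}).$$
It follows that
$$(1+K)_{ij}=\frac{\dot R_i\dot R_j}{R_iR_j}\,\sigma_{\min(i,j)},\qquad \sigma_m=\sum_{k=1}^m\frac1{g\dot R_{k-1}\dot R_k}.\tag{2.4}$$
To see this, fix $j$, call $X_i$ the right-hand side, and put $s_i=\sigma_{\min(i,j)}$, with $s_0=0$. Then $X$ is bounded and
$$((1-A)X)_i=\frac{gR_i\dot R_j}{R_j}\Big(\dot R_{i-1}(s_i-s_{i-1})-\dot R_{i+1}(s_{i+1}-s_i)\Big)=\delta_{ij}.$$

The scaling limit is expressed with the following functions of $z>0$:
$$y=\frac1{\sinh^2z},\qquad V=4+12y,\qquad u=-y'=\frac{2\cosh z}{\sinh^3z},\qquad h=\int_0^z\frac{dt}{u(t)^2},\qquad v=uh .$$
They satisfy
$$u^2=4y^2(1+y),\qquad u'=-4y-6y^2,\qquad V^2=2V''+16,\tag{2.5}$$
$$u''=Vu,\qquad v''=Vv,\qquad uv'-u'v=1 .\tag{2.6}$$
At $0$ we have $u\sim2z^{-3}$ and $v\sim z^4/14$. At infinity we have $u\sim8e^{-2z}$ and $v\sim e^{2z}/32$. We set
$$G(a,b)=u(a)\,u(b)\,h(\min(a,b)).$$

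Let $\epsilon\to0$. If $\eta\ell\to z>0$, then (2.2) gives $R_\ell\to2$ and $\dot R_\ell\sim4\eta^3u(z)$. The summand of $\sigma_m$ increases with $k$, so dominated convergence applies to this Riemann sum, and (2.4) yields
$$\eta K_{ij}\longrightarrow3\,G(a,b)\qquad\text{when }\eta i\to a>0,\ \eta j\to b>0 .\tag{2.7}$$
The bound (2.3) becomes
$$0\le G(a,b)\le\tfrac14e^{-2|a-b|}.\tag{2.8}$$
Finally, $G$ inverts the operator $H=V-\partial^2$. If $\varphi$ is bounded and continuous, then
$$(G\varphi)(z)=\int_0^\infty G(z,a)\varphi(a)\,da=u(z)\int_0^zv\varphi+v(z)\int_z^\infty u\varphi$$
is bounded and of class $C^2$, and (2.6) gives $HG\varphi=\varphi$.

## 3. The Marcus–Schaeffer bijection and the dominant diagram

Let $Z_\ell$ count bipartite quadrangulations of genus $1$ with an origin and a second marked vertex at distance between $1$ and $\ell$ from it. Each face has weight $g$. As usual, unrooted objects are weighted by the inverse of their number of automorphisms.

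A *$1$-tree* is a map of genus $1$ with one face. The bijection of [3, Theorem 1] sends pointed bipartite quadrangulations of genus $1$ with $n$ faces to well-labeled $1$-trees with $n$ edges. The vertices of the $1$-tree are those of the quadrangulation other than the origin, and their labels are their distances to the origin. The construction is canonical, so it preserves automorphisms. We translate the labels so that the marked vertex has label $\ell$. Then *$Z_\ell$ counts almost well-labeled $1$-trees with a marked vertex of label $\ell$.*

In such a $1$-tree, remove unmarked leaves until none remains, then erase the unmarked vertices of degree $2$. We call the resulting marked $1$-tree a *diagram*. The original object is recovered by substituting a chain for each edge. A diagram therefore contributes a product of propagators, summed over the labels of its unmarked vertices and divided by its number of automorphisms.

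A diagram with $k$ unmarked vertices has $k+2$ edges by Euler's relation. Counting degrees gives $2(k+2)\ge3k+1$, so $k\le3$ and there are finitely many diagrams. By (2.3), each edge costs a factor $O(\eta^{-1})$. So does each summation, if we sum along a spanning tree rooted at the marked vertex. The contribution of the diagram is thus $O(\eta^{-2k-2})$.

For $k=3$, the marked vertex is a leaf and the other vertices are trivalent. Removing the leaf and smoothing its neighbor leaves the unique trivalent $1$-tree, a hexagon with opposite sides glued, whose two vertices are joined by three edges. Its six rotations act simply transitively on the six edge sides where the leaf can be attached. There is therefore one diagram with $k=3$, and it has no symmetry. We obtain
$$Z_\ell=\sum_{i,j,m\ge1}K_{\ell m}K_{mi}K_{mj}K_{ij}^2+O(\eta^{-6}).$$

Now let $\ell\sqrt\epsilon\to L>0$, so that $\eta\ell\to z=\sqrt{3/2}\,L$. We write the sum as an integral over $(a,b,c)=\eta(i,j,m)$ and use (2.7). By (2.3), the rescaled integrand is dominated by a constant times $e^{-2|z-c|-2|c-a|-2|c-b|}$. Since $3^5\epsilon^4/\eta^8\to48$, we conclude that
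$$\epsilon^4Z_\ell\longrightarrow48f(z),\qquad f=GS,\qquad S(c)=\int_0^\infty\!\!\int_0^\infty G(c,a)\,G(a,b)^2\,G(b,c)\,da\,db .\tag{3.1}$$
This is the triple integral of [6], in the variable $z$.

By (2.8), $S$ is bounded and continuous, so $f$ is bounded and $Hf=S$. Moreover, as $z\to0$,
$$0\le S\le\tfrac1{16}(G1)^2=\tfrac1{16}\Big(u\int_0^zv+vy\Big)^2=O(z^4).\tag{3.2}$$

## 4. A differential equation for the two-point function

We introduce the operator $\Lambda=\partial^3-4V\partial-2V'$, whose kernel is spanned by $u^2$, $uv$ and $v^2$ because of (2.6). We also introduce the bounded function
$$T(z)=\int_0^\infty G(z,b)^3\,db .$$
The key identity is
$$\Lambda S=-\tfrac{10}3\,T'.\tag{4.1}$$

To prove it, we separate the two ends of $S$ by setting
$$Q(c,d)=\int_0^\infty G(c,b)^2G(b,d)\,db,\qquad P(c,d)=\int_0^\infty G(c,a)Q(a,d)\,da .$$
The function $P$ is symmetric, $P(z,z)=S(z)$ and $Q(z,z)=T(z)$. Subscripts will denote partial derivatives.

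For $d$ in a compact subset of $(0,\infty)$, the kernel $G(b,d)$ is Lipschitz in $d$. Its derivative is continuous off $b=d$ and is $O(e^{-2b})$. We may therefore differentiate under the integrals once in each variable. Since $P(\cdot,d)=GQ(\cdot,d)$ and $P_2(\cdot,d)=GQ_2(\cdot,d)$, we have
$$P_{11}=V(c)P-Q,\qquad P_{112}=V(c)P_2-Q_2,$$
and these functions are continuous.

On the diagonal $c=d=z$, we have $P_1=P_2=S'/2$ and $P_{112}=P_{122}$ by symmetry, while $Q_2=T'/3$. Hence
$$S''=2VS-2T+2P_{12},\qquad\frac{d}{dz}P_{12}(z,z)=2P_{112}=VS'-\tfrac23T'.$$
Differentiating the first relation and inserting the second proves (4.1).

We next substitute $S=Hf$. Expanding,
$$\Lambda Hf=-f^{(5)}+5Vf'''+5V'f''+(3V''-4V^2)f'+(V'''-6VV')f .$$
By (2.5), $V^2=2V''+16$ and $VV'=V'''$, so the right-hand side is a total derivative. It equals $-(\mathcal Nf)'$, where
$$\mathcal N=\partial^4-5V\partial^2+5V''+64=\partial^4-(20+60y)\,\partial^2+64+240y+360y^2 .$$
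Thus
$$(\mathcal Nf)'=\tfrac{10}3\,T'.\tag{4.2}$$

This equation characterizes $f$ in the following sense. *Let $\tilde f$ solve (4.2) on $(0,\infty)$. Suppose that $\tilde f$ is analytic and $O(z^4)$ at $0$, and that $\tilde f$ and $\tilde f''$ are bounded at infinity. Then $\tilde f=f$.*

Indeed, $S-H\tilde f$ lies in the kernel of $\Lambda$. It is bounded at infinity, which excludes $v^2$. By (3.2) it is $O(z^2)$ at $0$, which excludes $u^2\sim4z^{-6}$ and $uv\sim z/7$. So $H(f-\tilde f)=0$. No non-zero combination of $u$ and $v$ is bounded, and therefore $f=\tilde f$.

It remains to compute the source. We have $T/u^3=\int_0^\infty u(b)^3h(\min(z,b))^3\,db$, whence
$$(T/u^3)'=3h^2u^{-2}\int_z^\infty u^3 .$$
Since $(Vu^2-u'^2)'=V'u^2=-12u^3$, we have
$$12\int_z^\infty u^3=Vu^2-u'^2=u^2\,(u'/u)'.$$
Consequently
$$4\,(T/u^3)'=h^2\,(u'/u)'=\big(h^2u'/u+h/u^2\big)'-u^{-4}.$$
Both $T/u^3$ and the expression in parentheses vanish at $0$, so
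$$4T=u'v^2+v-u^3\int_0^z\frac{dt}{u(t)^4}.\tag{4.3}$$

## 5. The two-point function of large toroidal maps

We can now prove Guitter's formula. *Let $\epsilon\to0$ and $\ell\sqrt\epsilon\to L>0$. Then*
$$\epsilon^4Z_\ell\longrightarrow\mathcal F^{(1)}(L)=\mathcal A_0(L)+L\,\mathcal A_1(L)+L^2\mathcal A_2(L),\tag{5.1}$$
*where*
$$\begin{aligned}
\mathcal A_0&=\frac1{768}\,\frac{238+151\cosh(\sqrt6L)+\cosh(2\sqrt6L)}{\sinh^4(\sqrt{3/2}\,L)},\\
\mathcal A_1&=-\frac5{2048\sqrt6}\,\frac{100\sinh(\sqrt6L)+31\sinh(2\sqrt6L)}{\sinh^6(\sqrt{3/2}\,L)},\\
\mathcal A_2&=-\frac{75}{1024}\,\frac{3+2\cosh(\sqrt6L)}{\sinh^6(\sqrt{3/2}\,L)}.
\end{aligned}\tag{5.2}$$

We write $\varphi\equiv\psi$ when $\varphi-\psi$ is a Laurent polynomial in $y$. Since $y$ ranges over all of $(0,\infty)$, *a Laurent polynomial in $y$ which is bounded for $0<z<\infty$ is constant.* This will allow us to discard all such terms.

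**The source.** Put $s=\sinh z$ and $c=\cosh z$, with all integrals taken from $0$ to $z$. Integration by parts gives
$$4h=\int\frac{s^6}{c^2}=-\frac{s^5}c+5\int s^4,\qquad16\int u^{-4}=\int\frac{s^{12}}{c^4}=-\frac{s^{11}}{3c^3}-\frac{11s^9}{3c}+33\int s^8 .$$
Here $\int s^4=\frac38z-\frac38sc+\frac14s^3c$, and $\int s^8$ is $\frac{35}{128}z$ plus $sc$ times a polynomial in $s^2$. Multiplying by $u=2c/s^3$ and by $u^3$ respectively, we get
$$v=\tfrac{15}{32}zu+p,\quad\text{with }p=\frac{2-5y-15y^2}{16y},\qquad\qquad u^3\int u^{-4}\equiv\tfrac{1155}{2048}\,zu^3 .$$
By (2.5), $1+2u'p=y+\frac{45}{16}u^2$. Hence (4.3) gives
$$4T\equiv\big(\tfrac{15}{32}\big)^2z^2u^2u'+\tfrac{15}{32}zu\big(y+\tfrac{45}{16}u^2\big)-\tfrac{1155}{2048}zu^3,$$
that is,
$$3\cdot2^{16}\,T\equiv10800\,z^2u^2u'+23040\,zuy+37080\,zu^3 .\tag{5.3}$$

**The operator.** Let $Y=y^2$. The rule $(y^k)''=4k^2y^k+2k(2k+1)y^{k+1}$, which follows from (2.5), gives
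$$\begin{aligned}
Y''&=16y^2+20y^3,\\
Y^{(4)}&=256y^2+1040y^3+840y^4,\\
Y^{(6)}&=4096y^2+42560y^3+97440y^4+60480y^5 .
\end{aligned}$$
Odd derivatives are obtained by applying $-u\,d/dy$. Substituting into $\mathcal N$, we find
$$\begin{aligned}
\mathcal Ny'&=(8V''-4V^2+64)\,y'=0,\\
\mathcal NY'&=-480u(y^2+y^3)=-120u^3,\\
\mathcal NY''&=5760(2y^3+5y^4+3y^5)=-720u^2u',\\
4Y^{(5)}-10VY'''&=-768uy-6240u(y^2+y^3)=-768uy-1560u^3 .
\end{aligned}$$
Even derivatives of polynomials in $y$ are polynomials in $y$. Leibniz's rule therefore gives
$$\mathcal N(zy')\equiv0,\qquad\mathcal N(zY')\equiv-120zu^3,\qquad\mathcal N(z^2Y'')\equiv-720z^2u^2u'-2z(768uy+1560u^3).\tag{5.4}$$

**The solution.** Consider
$$\phi=-15z^2Y''+81zY'+124zy'+624y^2+496y+\tfrac{64}5 .\tag{5.5}$$
The first two coefficients are dictated by (5.3). Indeed, (5.4) gives
$$\mathcal N\phi\equiv10800\,z^2u^2u'+23040\,zuy+(46800-9720)\,zu^3\equiv3\cdot2^{16}\,T .\tag{5.6}$$

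The other four coefficients cancel the terms of orders $z^{-4}$, $z^{-2}$, $1$ and $z^2$ at the origin. To check this we use a factorization noticed in [6]. With $\theta=z\partial$, eq. (5.5) reads
$$\phi=\tfrac{64}5+(4+\theta)\psi,\qquad\psi=124y+(156-15\theta)Y .$$
From the expansions
$$y=z^{-2}-\tfrac13+\tfrac1{15}z^2-\tfrac2{189}z^4+\cdots,\qquad Y=z^{-4}-\tfrac23z^{-2}+\tfrac{11}{45}-\tfrac{62}{945}z^2+\tfrac{41}{2835}z^4+\cdots$$
we read off $\psi=216z^{-4}-\frac{16}5+\frac8{105}z^4+O(z^6)$. So $\phi$ is analytic at $0$, with
$$\phi=\tfrac{64}{105}z^4+O(z^6).\tag{5.7}$$

By (5.7), $\mathcal N\phi$ is bounded near $0$. At infinity, $\phi$ and all its derivatives are bounded, and hence so is $\mathcal N\phi$. The Laurent polynomial $\mathcal N\phi-3\cdot2^{16}T$ of (5.6) is thus bounded, and therefore constant. It follows that $\tilde f=10\phi/(9\cdot2^{16})$ solves (4.2), and it meets the conditions of the uniqueness statement of Section 4. We conclude that
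$$48f=\frac{5\phi}{6144}=\frac{4+155y+195y^2}{384}-\frac{5\,zu\,(62+81y)}{3072}-\frac{25\,z^2(4y^2+5y^3)}{512}.\tag{5.8}$$
Finally, set $z=\sqrt{3/2}\,L$ and use $\cosh2z=1+2/y$ and $\sinh2z=u/y^2$. The three terms of (5.8) become $\mathcal A_0$, $L\mathcal A_1$ and $L^2\mathcal A_2$. Together with (3.1), this proves (5.1)–(5.2). ∎

Eq. (5.7) also gives the small-distance behavior $\mathcal F^{(1)}(L)=L^4/896+O(L^6)$.

**Maps of fixed size.** Let $\Phi_n(r)$ be the probability that a uniform vertex lies at distance between $1$ and $rn^{1/4}$ from the origin, in a uniform rooted pointed bipartite quadrangulation of genus $1$ with $n$ faces. To pass to this ensemble we use two more published facts.

- The number of rooted bipartite quadrangulations of genus $1$ with $n$ faces is asymptotic to $12^n/24$ [9,3]. They have $n$ vertices and $4n$ oriented edges, so the weighted number of pointed ones is $q_n\sim12^n/96$.
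- The empirical law of the distances to the origin, rescaled by $n^{-1/4}$, converges in distribution to a random probability measure [4]. Taking expectations, $\Phi_n$ converges weakly to a distribution function $\Phi^{(1)}$.

The coefficient of $g^n$ in $Z_\ell$ is $nq_n\Phi_n(\ell n^{-1/4})$. Fix $r,\mu>0$, take $\epsilon^2=\mu/N$ and $\ell=\lceil rN^{1/4}\rceil$, and let $N\to\infty$. Dominated convergence in the sum over $n=tN$ turns (5.1) into
$$\int_0^\infty e^{-\mu t}\,t\,\Phi^{(1)}(rt^{-1/4})\,dt=96\,\mu^{-2}\mathcal F^{(1)}(r\mu^{1/4}).$$

By (5.2) and (5.7), $\mathcal F^{(1)}$ is analytic and bounded on the sector $|\arg L|\le\pi/4$. The Laplace inversion integral therefore converges absolutely and is continuous in $t$. Since $\Phi^{(1)}$ is monotone, the inversion holds at every $t>0$. We take $t=1$ and fold the contour onto the two sides of the cut $\mu=-\xi^2$. The small circle around $\mu=0$ contributes $96r^4/896$, and we recover the law given in [6]:
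$$\Phi^{(1)}(r)=\frac{3r^4}{28}+\frac{96}\pi\int_0^\infty\frac{d\xi}{\mathrm i\xi^3}\,e^{-\xi^2}\Big(\mathcal F^{(1)}(\sqrt{-\mathrm i\xi}\,r)-\mathcal F^{(1)}(\sqrt{\mathrm i\xi}\,r)\Big).\tag{5.9}$$

## 6. Conclusion

We have obtained the toroidal two-point function from the identity (4.1), which lowers the number of integrations, and from the fact that a bounded Laurent polynomial is constant.

The method also gives one answer to Guitter's question about a differential equation. Let $\mathcal F=1+3y=V/4$ be the planar scaling function. Integrating (4.2) once and returning to the variable $L$ gives
$$\Big(\frac{d^4}{dL^4}-30\,\mathcal F\,\frac{d^2}{dL^2}+90\,\mathcal F^2+54\Big)\mathcal F^{(1)}=360\,T\big(\sqrt{3/2}\,L\big)-\frac38 .$$
The constant is fixed at $L=0$ by (4.3) and (5.7). By (4.3), the source is built from $\mathcal F$ through derivatives and single quadratures.

In higher genus, the argument of Section 3 still leads to finitely many trivalent diagrams built on the same kernel $G$. We do not know whether their sum can be reduced in a similar way.
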